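\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathbf i}
\newcommand{\mm}{\mathbf m}
\newcommand{\xx}{\mathbf x}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\nega}{neg}

\title[Totally positive cells in classical flag varieties]{Enumeration of totally positive cells\\ in classical flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Williams found a generating function which counts the cells of the totally nonnegative Grassmannian by dimension. We extend her formula to every partial flag variety of type $A$, $B$, $C$ or $D$. The result takes a closed form for all two-step flag varieties and all symplectic and orthogonal Grassmannians. This includes the spinor varieties, a case left open by He and Lam. As an application, we show that when one block of a classical flag variety grows, the growth rate of the number of cells is the largest zero of a Laguerre polynomial.
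\end{abstract}

\maketitle

\section{Introduction}

Lusztig \cite{Lusztig} defined the totally nonnegative part $(G/P)_{\geq0}$ of a real partial flag variety and divided it into pieces, which Rietsch \cite{Rietsch} proved to be cells. Galashin, Karp and Lam \cite{GKL} showed that these cells form a regular CW complex homeomorphic to a ball. Our subject is the $f$-vector of this complex.

Let $W$ be the Weyl group of $G$, and let $W^P$ be the set of minimal length representatives of $W/W_P$. The cells are indexed by the pairs $(v,w)\in W\times W^P$ with $v\leq w$ in Bruhat order, and the cell of $(v,w)$ has dimension $\ell(w)-\ell(v)$; see \cite[Section 2]{LW}. So the {\it rank generating function} of $(G/P)_{\geq0}$ is
\[
\sum_{w\in W^P}\ \sum_{v\leq w}q^{\ell(w)-\ell(v)} .
\]
The same pairs index the projected Richardson varieties in $G/P$, and the torus-invariant primes of the quantum flag variety \cite{Yakimov}.

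For the Grassmannian of $k$-planes in $\R^n$, call this polynomial $A_{k,n}(q)$. Using the diagrams of Postnikov \cite{Postnikov}, Williams \cite[Theorem 4.1]{Williams} proved a formula which can be written as
\begin{equation}\label{eq:W}
\sum_{n\geq k\geq0}A_{k,n}(q)x^ny^k=\sum_{i\geq0}\frac{\mu_i(y)}{1-[i+1]x-[-i]xy},
\end{equation}
where $[i]=(1-q^i)/(1-q)$ for $i\in\Z$ and
\[
\mu_i(y)=q^{-i^2}y^i-q^{-(i+1)^2}y^{i+1}.
\]
Her result has been reinterpreted and refined many times, for instance in \cite{Corteel,JV,NTW}, and recently by Zhu \cite{Zhu} in terms of graded representations. Less is known about other flag varieties. Lam and Williams \cite{LW} studied the cominuscule Grassmannians. The Lagrangian case was taken further in \cite{NTW,CJW,CJK}, and the quadrics were treated by He and Lam \cite[Section 3.2]{HL}, who noted that they knew no calculation for the spinor varieties of type $D$. Rizer and Yip \cite{RY} have a diagram model for complete flags. We know of no earlier analog of \eqref{eq:W} for general isotropic Grassmannians or general two-step flag varieties.

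Our main result, Theorem \ref{main}, extends \eqref{eq:W} to all parabolic subgroups of all classical groups. There is one factor $\mu_i$ for each step of the flag, and the linear form in the denominator of \eqref{eq:W} becomes an explicit finite matrix of linear forms. For ordinary Grassmannians this matrix is $1\times1$. For two-step flag varieties and isotropic Grassmannians it is tridiagonal, and we evaluate the formula in closed form (Theorems \ref{twostep} and \ref{grass}). Corollary \ref{spinor} settles the spinor case. Finally, Theorem \ref{growth} gives explicit denominators and the exact growth rate for every classical family with one growing block. We do not treat the finitely many flag varieties of the exceptional groups, and for flags with many steps we do not know how to evaluate the determinants in the formula.

The proof uses several existing ideas. Our colored permutations are a concrete form of the affine Weyl group elements attached to cells in \cite{KLS,HL}, and Lemma \ref{bruhat} is an elementary relative of the description of admissible sets in \cite{HN}. The encoding of permutations by paths follows \cite{FZ,Corteel}. Proposition \ref{key}, which produces the factors $\mu_i$, is proved by an exchange relation in the manner of the Matrix Ansatz \cite{CJW}. We do not assume \eqref{eq:W}.

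We end with notation. We write $[i]!$ and $\qbin ij$ for the $q$-factorial and the $q$-binomial coefficient. Let $\mm$ be a sequence of nonnegative integers with sum $n$, and put $\xx^\mm=\prod_cx_c^{m_c}$. For $\mm=(m_0,\dots,m_r)$, let $A_\mm(q)$ be the rank generating function for flags $V_1\subseteq\dots\subseteq V_r$ in $\R^n$ with $\dim V_c=m_0+\dots+m_{c-1}$. For $\mm=(m_0,\dots,m_s)$, define $B_\mm(q)$ and $D_\mm(q)$ in the same way, using isotropic flags $V_1\subseteq\dots\subseteq V_s$ for a split quadratic form on $\R^{2n+1}$ and $\R^{2n}$ respectively. If $m_s=0<n$, the variety of type $D$ has two isomorphic components, and we count the cells of both. Types $B$ and $C$ have the same Weyl group, so these polynomials cover all classical $G/P$.

\section{Colored Permutations and the Bruhat Order}

Fix integers $r\geq1$ and $0\leq s\leq r$. A {\it colored permutation} of size $N$ is a permutation $\pi\in S_N$ in which each {\it arc} $j\to\pi(j)$ has a color in $\{0,\dots,r\}$. We call $j$ the {\it source} of the arc and $\pi(j)$ its {\it target}.

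Number the arcs from $1$ to $N$ by increasing color, breaking ties by increasing source, and write arc number $p$ as $w(p)\to v(p)$. Let $k_c$ be the number of arcs of color less than $c$. Then $w$ increases on each block $\{k_c+1,\dots,k_{c+1}\}$, that is, $w$ is a minimal coset representative. For given block sizes this is a bijection from colored permutations to pairs $(v,w)\in W\times W^P$, where $W=S_N$. Put
\[
\Delta(p,j)=\#\{p'\leq p: v(p')\leq j\}-\#\{p'\leq p:w(p')\leq j\}.
\]
Then $v\leq w$ if and only if $\Delta\geq0$ everywhere \cite[Theorem 2.1.5]{BB}. In that case we call the colored permutation {\it admissible}.

An arc which is not a loop is a {\it right} or a {\it left} arc according to its direction. A loop of color $c$ counts as a left arc if $c<s$ and as a right arc if $c>s$; it is {\it idle} if $c=s$. The right arcs of color $c$ and the left arcs of color $c-1$ make up {\it layer} $c$. The idle loops make up layer $s+\frac12$.

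For $0\leq j\leq N$, an arc {\it passes over cut $j$} if exactly one of its two ends is at most $j$. Let $e_c(j)$ be the number of left arcs minus the number of right arcs of layer $c$ which pass over cut $j$. Equivalently, $e_c(j)$ is the number of targets minus the number of sources of layer $c$ in $\{1,\dots,j\}$. For $0\leq c\leq r$ put
\begin{align*}
d_c(j)&=e_0(j)+\dots+e_c(j),\\
p_c(j)&=k_c+\#\{\text{arcs of color $c$ with source at most $j$}\}.
\end{align*}

\begin{lemma}\label{bruhat}
The function $\Delta(\cdot,j)$ weakly decreases from $k_c$ to $p_c(j)$ and weakly increases from $p_c(j)$ to $k_{c+1}$, and $\Delta(p_c(j),j)=d_c(j)$. Hence a colored permutation is admissible if and only if all $d_c(j)\geq0$. In that case layers $0$ and $r+1$ are empty, and $d_0(j)=d_r(j)=0$.
\end{lemma}

\begin{proof}
The difference $\Delta(p,j)-\Delta(p-1,j)$ is $1$ if arc $p$ is a left arc over cut $j$, is $-1$ if it is a right arc over cut $j$, and is $0$ otherwise. Among the arcs of color $c$ over the cut, the right arcs are those with number at most $p_c(j)$. This gives the monotonicity. It also shows that an arc over the cut has number at most $p_c(j)$ exactly when its layer is at most $c$, so $\Delta(p_c(j),j)=d_c(j)$. Finally, layers $0$ and $r+1$ contain no loops, and $-d_0(j)$ and $-d_r(j)$ count their arcs over cut $j$.
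\end{proof}

\section{Walks and Matchings}

A {\it state} is a vector $d=(d_0,\dots,d_r)$ of nonnegative integers with $d_0=d_r=0$. We write $e_c=d_c-d_{c-1}$, and likewise $e'_c$ for a state $d'$. There are two kinds of {\it steps} from $d$ to $d'$.
\begin{itemize}
\item The {\it idle step} has $d'=d$. Its {\it exponent} is $2d_s$.
\item For $1\leq a,b\leq r$, the step with {\it labels} $(a,b)$ subtracts $1$ from $e_a$ and adds $1$ to $e_b$. It is allowed when the result $d'$ is a state. Its {\it exponent} is $d_a+d'_{b-1}$. Its {\it height} is $e_b$ if $b\leq s$, and $-e'_b$ if $b>s$.
\end{itemize}
A {\it walk} $\gamma$ is a sequence of consecutive steps, and $\theta(\gamma)$ is the sum of their exponents. A walk is {\it closed} if it starts and ends at $0$.

A word $\omega$ in the letters $\sS$ and $\sT$ is {\it balanced} if it uses them equally often. We draw it as a path from height $0$, with $\sT$ going up and $\sS$ going down. Such a path climbs from $h$ to $h+1$ as often as it descends from $h+1$ to $h$. A {\it matching} of $\omega$ is a bijection from its letters $\sS$ (sources) to its letters $\sT$ (targets), viewed as a set of right and left arcs. Two arcs are {\it inverted} if their sources and their targets come in opposite orders. Let $\kappa$ be the number of inverted pairs with different directions, minus the number with the same direction. Put
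\[
\Phi(\omega;X,Y)=\sum_{\text{matchings of }\omega}q^{\kappa}\,X^{\#\text{right arcs}}\,Y^{\#\text{left arcs}}.
\]

By Lemma \ref{bruhat}, an admissible colored permutation gives a closed walk through $d(0),\dots,d(N)$. Step $j$ is idle if $j$ carries an idle loop. Otherwise its labels $a$ and $b$ are the layers of the arcs with source $j$ and with target $j$.

Conversely, a closed walk gives balanced words $\omega_1,\dots,\omega_r$. To form $\omega_c$, read the steps in order, writing $\sS$ when $a=c$ and $\sT$ when $b=c$. When $a=b=c$, write $\sT\sS$ if $c\leq s$ and $\sS\sT$ if $c>s$.

\begin{lemma}\label{factor}
The admissible colored permutations with closed walk $\gamma$ are in bijection with the tuples of matchings of $\omega_1,\dots,\omega_r$. If $\kappa_c$ is the statistic $\kappa$ of the $c$th matching, then
\[
\inv(w)-\inv(v)=\theta(\gamma)+\kappa_1+\dots+\kappa_r .
\]
\end{lemma}

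\begin{proof}
The $c$th matching is layer $c$, with its right arcs colored $c$ and its left arcs colored $c-1$. The rule for $a=b=c$ agrees with our convention on loops, so this is a bijection.

Only inverted pairs of arcs contribute to $\inv(w)-\inv(v)$. Let $\alpha,\beta$ be such a pair, where $\alpha$ has the earlier source. It contributes $1$ if $\alpha$ has strictly larger color, and $-1$ otherwise. It cannot happen that $\alpha$ is left or idle while $\beta$ is right or idle, for then $\alpha$ would also have the earlier target. Therefore a pair within one layer contributes $1$ exactly when the directions differ. For the same reason, a pair in different layers contributes $1$ exactly when $\alpha$ is in the higher layer.

So the pairs in different layers contribute $\inv(a_1\cdots a_N)-\inv(b_1\cdots b_N)$, where $(a_j,b_j)$ are the labels of step $j$, and $a_j=b_j=s+\frac12$ for an idle step. The two words are rearrangements of each other, so
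\begin{align*}
d_{a_j}(j-1)&=\#\{k<j:a_k>a_j\}-\#\{k<j:b_k>a_j\},\\
d_{b_k-1}(k)&=\#\{j>k:a_j<b_k\}-\#\{j>k:b_j<b_k\}.
\end{align*}
For an idle step the left sides are to be read as $d_s$. Summing over $j$ and $k$ and adding, we get $\theta(\gamma)=\inv(a_1\cdots a_N)-\inv(b_1\cdots b_N)$.
\end{proof}

\begin{lemma}\label{left}
We have $\Phi(\omega;0,Y)=\prod q^{-h}[h+1]Y$. The product is over the letters $\sT$ of $\omega$, and $h$ is the height just before the letter.
\end{lemma}

\begin{proof}
Both sides vanish if the path goes below $0$. Otherwise, scan from left to right. A letter $\sS$ which descends to height $h$ must be joined to one of the $h+1$ unused letters $\sT$ before it. Each unused $\sT$ further to the left will create one inverted pair. So this letter contributes $(1+q^{-1}+\dots+q^{-h})Y$.
\end{proof}

\section{The Rank Generating Function of $(G/P)_{\geq0}$}

Take variables $x_0,\dots,x_r$ and put $x=x_s$. For $1\leq c\leq r$ let
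\[
(x_c^+,x_c^-)=\begin{cases}(x_c,x_{c-1})&\text{if }c\leq s,\\ (x_{c-1},x_c)&\text{if }c>s,\end{cases}
\qquad\qquad y_c=\frac{x_c^-}{x_c^+}.
\]
Each $x_c$ is $x$ times a monomial in the $y$'s. All generating functions are power series in $x$ and the $y$'s over $\Z[q,q^{-1}]$.

Fix nonnegative integers $\ii=(i_1,\dots,i_r)$ and put
\[
g_c(h)=[i_c-h]\,(q^{h+1}x_c^+-q^{-i_c}x_c^-).
\]
An idle step has {\it weight} $q^{2d_s}x$. A step with labels $(a,b)$ and height $h$ has weight $q^{d_a+d'_{b-1}}g_b(h)$. The weight of a walk is the product of the weights of its steps. Let $\Omega_\ii$ be the finite set of states with $e_c\leq i_c$ for $c\leq s$ and $-e_c\leq i_c$ for $c>s$. Let $M_\ii$ be the matrix indexed by $\Omega_\ii$ whose $(d,d')$ entry is the total weight of the steps from $d$ to $d'$, and put
\[
R_\ii(d)=\bigl((I-M_\ii)^{-1}\bigr)_{0,d}.
\]

For types $B$ and $D$ we use the {\it symmetric setting}: $r=2s$, $x_{r-c}=x_c$ and $i_{c^*}=i_c$, where $c^*=r+1-c$. Then $g_{c^*}=g_c$. A state is {\it symmetric} if $d_{r-c}=d_c$ for all $c$. Put $\nu(d)=\sum_{c=1}^se_c(e_c-1)/2$.

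Type $D$ needs one more definition. The {\it index} of a state is the largest $c\in\{1,\dots,s\}$ with $d_{c-1}=0$. A {\it marked walk} is a walk through states $d(0),\dots,d(n)$, not necessarily in $\Omega_\ii$, such that $d(n)$ is symmetric and some of the times $0,\dots,n$ are marked. If $j$ is marked and $d(j)$ has index $c$, we require that
\begin{itemize}
\item $d_s(j)$ is odd and $e_c(j)=-e_{c^*}(j)$;
\item no step after time $j$ is idle or has a label strictly between $c$ and $c^*$.
\end{itemize}
The weight of a marked walk is $(-1)^{\#\text{marks}}q^{\nu(d(n))}$ times the product of the step weights, with one change. If a step with $b\in\{c,c^*\}$ comes after a mark of index $c$, and $j$ is the latest such mark before the step, then
\begin{equation}\label{eq:replace}
g_b(h)\quad\text{is replaced by}\quad q^{-h}\,[h-e_c(j)+1]\,x_{c-1}.
\end{equation}
Let $\beta_\ii(d)$ be the total weight of the marked walks from $d$ in which time $0$ is marked, plus $q^{\nu(d)}$ if $d$ is symmetric. No step after a mark has a weight involving $x_s$, so $\beta_\ii(d)$ is a power series in $x_0,\dots,x_{s-1}$.

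\begin{theorem}\label{main}
For all $r\geq1$ and any choice of $0\leq s\leq r$,
\[
\sum_\mm A_\mm(q)\,\xx^\mm=\sum_{i_1,\dots,i_r\geq0}\mu_{i_1}(y_1)\cdots\mu_{i_r}(y_r)\,R_\ii(0).
\]
For all $s\geq1$, in the symmetric setting,
\begin{align*}
\sum_\mm B_\mm(q)\,\xx^\mm&=\sum_{i_1,\dots,i_s\geq0}\mu_{i_1}(y_1)\cdots\mu_{i_s}(y_s)\sum_{\substack{d\in\Omega_\ii\\ \mathrm{symmetric}}}R_\ii(d)\,q^{\nu(d)+d_s},\\
\sum_\mm D_\mm(q)\,\xx^\mm&=\sum_{i_1,\dots,i_s\geq0}\mu_{i_1}(y_1)\cdots\mu_{i_s}(y_s)\sum_{d\in\Omega_\ii}R_\ii(d)\,\beta_\ii(d).
\end{align*}
\end{theorem}

Only finitely many terms contribute to a given coefficient, because $y^i$ divides $\mu_i(y)$. If $r=s=1$, the only state is $0$ and $M_\ii=x+g_1(0)=[i+1]x+[-i]xy$. So in this case the first formula is exactly \eqref{eq:W}.

The theorem rests on the following expansion.

\begin{proposition}\label{key}
Let $y=Y/X$. For every balanced word $\omega$,
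\[
\Phi(\omega;X,Y)=\sum_{i\geq0}\mu_i(y)\prod\,[i-h]\,(q^{h+1}X-q^{-i}Y).
\]
The product is over the letters $\sT$ of $\omega$, and $h$ is the height just before the letter.
\end{proposition}

\begin{proof}
We first show that if the word $\omega'$ ends at height $h$, then
\begin{equation}\label{eq:exchange}
\Phi(\omega'\sS\sT\omega'')-\Phi(\omega'\sT\sS\omega'')=(q^hX-q^{-h}Y)\,\Phi(\omega'\omega'').
\end{equation}
Exchanging the two letters preserves the order of the sources and the order of the targets. So it preserves the weight of a matching, unless the two letters are joined to each other. In that case their arc is inverted with exactly the arcs passing over it, and among these the left arcs outnumber the right arcs by $h$. The short arc therefore contributes $q^hX$ in the first word and $q^{-h}Y$ in the second. This proves \eqref{eq:exchange}.

Each product on the right side of the proposition also satisfies \eqref{eq:exchange}, because $g(h)=[i-h](q^{h+1}X-q^{-i}Y)$ satisfies
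\begin{equation}\label{eq:g}
g(h-1)-g(h)=q^hX-q^{-h}Y.
\end{equation}
By induction on the length, it now suffices to treat $\omega=\sT^k\sS^k$. This word admits only left arcs, so $\Phi$ is given by Lemma \ref{left}. Put
\[
G_k(i)=\prod_{h=0}^{k-1}[i-h](q^{h+1}-q^{-i}y),\qquad \Sigma_k=\sum_{i\geq0}\mu_i(y)G_k(i).
\]
Clearly $\Sigma_0=1$, and we must show that $\Sigma_{k+1}=q^{-k}[k+1]y\,\Sigma_k$. Define
\[
H_i=q^{-i^2}y^i\,q^{k+1}[i-k]\,(1-q^{-i}y)\,G_k(i).
\]
Then $H_0=0$, and shifting the factors of $G_k$ gives
\[
H_{i+1}=q^{-(i+1)^2}y^{i+1}\,[i+1]\,(q^{k+1}-q^{-i}y)\,G_k(i).
\]
It follows that
\begin{align*}
H_i-H_{i+1}&=\mu_i(y)\bigl(q^{k+1}[i-k]-q^{-i}[i+1]y\bigr)G_k(i)\\
&=\mu_i(y)\bigl(G_{k+1}(i)-q^{-k}[k+1]y\,G_k(i)\bigr).
\end{align*}
The sum over $i\geq0$ telescopes to $0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in type $A$]
By Lemma \ref{factor}, the left side is the sum over closed walks $\gamma$ of
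\[
q^{\theta(\gamma)}\,x^{\#\text{idle steps}}\prod_{c=1}^r\Phi(\omega_c;x_c,x_{c-1}).
\]
We claim that the $c$th factor is $\sum_{i_c}\mu_{i_c}(y_c)\prod g_c(h)$, where $h$ runs over the heights of the steps with $b=c$. For $c\leq s$ this is Proposition \ref{key}. For $c>s$, interchange $\sS$ and $\sT$. This preserves $\kappa$, reverses the arcs and negates the heights. Proposition \ref{key} then gives one factor $g_c(h)$ for each descent of $\omega_c$ from $-h$ to $-h-1$. Equivalently, it gives one for each letter $\sT$ of $\omega_c$ which ends at height $-h$. That height is $e'_c$, so the claim holds.

Thus $\gamma$ contributes the sum over $\ii$ of $\prod_c\mu_{i_c}(y_c)$ times its weight. If $\gamma$ leaves $\Omega_\ii$, its weight contains a factor $g_c(i_c)=0$. The other closed walks have total weight $R_\ii(0)$.
\end{proof}

For type $B$ we recall some facts from \cite[Sections 8.1 and 8.2]{BB}. Put $\bar\jmath=2n+1-j$. The group $W(B_n)$ consists of the permutations in $S_{2n}$ which commute with $j\mapsto\bar\jmath$, and its Bruhat order is induced from $S_{2n}$. The minimal coset representatives are the elements which increase on consecutive blocks of sizes $m_0,\dots,m_{s-1},2m_s,m_{s-1},\dots,m_0$. Let $\nega(w)=\#\{p\leq n:w(p)>n\}$. The subgroup $W(D_n)$ is defined by $\nega(w)$ being even, and the two length functions are
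\[
\ell_B=\tfrac12(\inv+\nega),\qquad \ell_D=\tfrac12(\inv-\nega).
\]
We use the second formula to define $\ell_D$ on all of $W(B_n)$.

\begin{proof}[Proof of Theorem \ref{main} in type $B$]
Let
\[
F(t)=\sum q^{\ell_D(w)-\ell_D(v)}\,t^{\nega(w)-\nega(v)}\,\xx^\mm,
\]
summed over all $\mm$ and all pairs $(v,w)$ indexing cells of type $B$. We prove that
\begin{equation}\label{eq:F}
F(t)=\sum_{i_1,\dots,i_s\geq0}\mu_{i_1}(y_1)\cdots\mu_{i_s}(y_s)\sum_{d\text{ symmetric}}R_\ii(d)\,q^{\nu(d)}t^{d_s}.
\end{equation}
The theorem is the case $t=q$.

The pairs correspond to the admissible colored permutations of size $2n$ which are {\it symmetric}, that is, invariant under the mirror map which replaces $j$ by $\bar\jmath$ and color $c$ by $r-c$. This map sends layer $c$ to layer $c^*$. So if step $j$ has labels $(a,b)$, then step $\bar\jmath$ has labels $(a^*,b^*)$, and
\[
e_c(2n-j)=-e_{c^*}(j),\qquad d_c(2n-j)=d_{r-c}(j).
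\]
The closed walk $\hat\gamma$ is therefore determined by its first half $\gamma$, which can be any walk from $0$ to a symmetric state. The matchings of the words $\omega_1,\dots,\omega_s$ of $\hat\gamma$ are arbitrary and determine the others, and $\kappa_{c^*}=\kappa_c$.

If step $j\leq n$ goes from $d$ to $d'$ with labels $(a,b)$, then step $\bar\jmath$ has exponent $d'_{a-1}+d_b$. This exceeds the exponent of step $j$ by $e_b-e_a+1$ if $a\neq b$. The two exponents are equal if $a=b$ or if the steps are idle. In each case the excess is the change in $\frac12\sum_{c=1}^re_c^2$ during step $j$. Hence
\[
\theta(\hat\gamma)=2\theta(\gamma)+\sum_{c=1}^se_c(n)^2 .
\]
Also $p_s(n)=n$, so $\nega(w)-\nega(v)=\Delta(n,n)=d_s(n)=\sum_{c\leq s}e_c(n)$. Now Lemma \ref{factor} gives
\begin{equation}\label{eq:length}
\ell_D(w)-\ell_D(v)=\theta(\gamma)+\nu(d(n))+\kappa_1+\dots+\kappa_s .
\end{equation}
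The monomial $\xx^\mm$ records one arc from each mirror pair. So $\gamma$ contributes
\[
q^{\theta(\gamma)+\nu(d(n))}\,t^{d_s(n)}\,x^{\#\text{idle steps of }\gamma}\prod_{c=1}^s\Phi(\omega_c;x_c,x_{c-1}).
\]

The letters $\sT$ of $\omega_c$ correspond to the steps $j$ of $\gamma$ with $b=c$ or $b=c^*$. The height before the letter is $e_c(j-1)$ in the first case and $e_c(2n-j)=-e_{c^*}(j)$ in the second. In both cases it is the height of step $j$. Proposition \ref{key} thus produces the weight of $\gamma$. If $\gamma$ leaves $\Omega_\ii$, then some $\omega_c$ with $c\leq s$ rises above $i_c$, and the weight is $0$. This proves \eqref{eq:F}.
\end{proof}

\section{The Proof in Type $D$}

The Bruhat order of $W(D_n)$ is not induced from $S_{2n}$, and the marks correct for this. For $0\leq j\leq n$ put $Z_j=\{j+1,\dots,2n-j\}$. Let $v,w\in W(B_n)$ and $0\leq p\leq n$. Call $(p,j)$ {\it empty} if neither $v$ nor $w$ sends a point of $Z_p$ into $Z_j$. In that case each of $v,w$ sends exactly half of $Z_p$ into $\{1,\dots,j\}$. Together with the mirror symmetry, this gives
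\begin{equation}\label{eq:empty}
\Delta(p,j)=\Delta(2n-p,j)=\Delta(p,2n-j).
\end{equation}
Call the cut $j\leq n$ {\it bad} if $\Delta(n,j)$ is odd and $\Delta(p,j)=0$ for some $p$ with $(p,j)$ empty. In particular, cut $n$ is bad exactly when $\nega(w)-\nega(v)$ is odd. In this notation the criterion of Proctor \cite{Proctor}, as given in \cite[Theorem 8.2.8]{BB}, reads as follows: {\it for $v,w\in W(D_n)$, we have $v\leq w$ if and only if $\Delta\geq0$ and no cut is bad.}

\begin{lemma}\label{cosets}
The polynomial $D_\mm(q)$ is the sum of $q^{\ell_D(w)-\ell_D(v)}$ over those pairs $(v,w)$ counted by $B_\mm(q)$ which have no bad cut.
\end{lemma}

\begin{proof}
Assume $n\geq1$. Call a pair in $W(B_n)$ {\it good} if $\Delta\geq0$ and no cut is bad. We first show that the inequalities $\Delta(p,n)\geq0$ follow from the other conditions. Suppose that $\Delta(p,n)=\Delta(2n-p,n)<0$, with $p\leq n$. Since $\Delta(\cdot,n-1)\geq0$, we must have
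\[
\Delta(p,n-1)=0,\qquad w^{-1}(n)\leq p,\qquad v^{-1}(n)>2n-p.
\]
Then $(p,n-1)$ is empty and $\Delta(n,n)=\Delta(n,n-1)-1$. So one of the cuts $n-1$ and $n$ is bad.

Let $\sigma$ be the transposition $(n,n+1)$. The other conditions are unchanged when $(v,w)$ is replaced by $(\sigma v,\sigma w)$. In a good pair, either both elements lie in $W(D_n)$ or neither does. A pair outside $W(D_n)$ is therefore good if and only if $\sigma v\leq\sigma w$ in $W(D_n)$. This is equivalent to $v\sigma\leq w\sigma$, since conjugation by $\sigma$ is a diagram automorphism. Moreover, multiplication by $\sigma$ on either side preserves $\ell_D$.

If $m_s>0$, the minimal coset representatives of type $D$ are the $u\in W(D_n)$ for which $u$ or $u\sigma$ increases on the blocks, and only one of the two can do so. So we get a bijection from our pairs to the cells, by multiplying the pairs outside $W(D_n)$ on the right by $\sigma$. If $m_s=0$, left multiplication by $\sigma$ preserves the property of increasing on the blocks. So the pairs inside $W(D_n)$ count the cells of one component, and so do the pairs outside.
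\end{proof}

We say that an arc {\it meets} $Z_j$ if at least one of its ends lies in $Z_j$.

\begin{lemma}\label{bad}
Consider a symmetric admissible colored permutation, and let $c$ be the index of $d(j)$. Cut $j$ is bad if and only if $d_s(j)$ is odd and
\begin{enumerate}
\item[(i)] no arc in a layer strictly between $c$ and $c^*$ meets $Z_j$;
\item[(ii)] every arc of layer $c$ which meets $Z_j$ is a left arc with both ends in $Z_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the mirror symmetry, (i) and (ii) together are equivalent to the following two conditions:
\begin{enumerate}
\item[(a)] no arc with color in $\{c,\dots,r-c\}$ meets $Z_j$;
\item[(b)] no left arc of color $c-1$ has exactly one end in $Z_j$.
\end{enumerate}

Suppose that (a) and (b) hold and $d_s(j)$ is odd. By (a), $p_s(j)=n$, so $\Delta(n,j)=d_s(j)$ is odd. Put $p=p_{c-1}(2n-j)$. The arcs with numbers in $Z_p$ are those in (a), those of color $c-1$ with source greater than $2n-j$, and the mirror images of the latter. None of them meets $Z_j$, so $(p,j)$ is empty. The arcs numbered $p_{c-1}(j)+1,\dots,p$ have color $c-1$ and source in $Z_j$, so by (b) they do not pass over cut $j$. Hence $\Delta(p,j)=d_{c-1}(j)=0$, and cut $j$ is bad.

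Conversely, suppose that $(p,j)$ is empty, $\Delta(p,j)=0$, and $\Delta(n,j)$ is odd. Then $p<n$. If $m_s>0$, then $w(n)\leq n$ and $w(n)\notin Z_j$, so $w(n)\leq j$. Thus $p_s(j)=n$ in any case, and $d_s(j)$ is odd. Now $d_c(j),\dots,d_s(j)$ are all positive, so $p<k_c$ by Lemma \ref{bruhat}. This proves (a). If arc $p'$ violates (b), then $p'\notin Z_p$, so $k_{c-1}<p'\leq p<k_c$. This left arc passes over a cut $j'\in\{j,2n-j\}$. By Lemma \ref{bruhat}, $\Delta(p,j')>d_{c-1}(j')\geq0$, which contradicts \eqref{eq:empty}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in type $D$]
We apply inclusion--exclusion to Lemma \ref{cosets}. Fix the half walk $\gamma$ and a set $K\subseteq\{0,\dots,n\}$. We count, with sign $(-1)^{|K|}$, the colored permutations for which every cut in $K$ is bad. Condition (i) concerns only the steps of $\gamma$, and (ii) forces $e_c(j)=e_c(2n-j)=-e_{c^*}(j)$. So the count is zero unless $(\gamma,K)$ is a marked walk. If it is, only (ii) remains to be imposed, and by \eqref{eq:length} the count factors over the layers $c\leq s$.

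Let $j_1<\dots<j_k$ be the marks of index $c$. The letters of $\omega_c$ which come from $Z_{j_l}$ form a balanced factor $\eta_l$, and these factors are nested. Put $\eta_0=\omega_c$, let $\eta_{k+1}$ be empty, and let $\omega^{(l)}$ be $\eta_l$ with $\eta_{l+1}$ deleted. Condition (ii) says that each $\omega^{(l)}$ is matched within itself, using only left arcs if $l\geq1$.

For $l\geq1$, an arc of $\omega^{(l)}$ is inverted with an arc outside $\eta_l$ exactly when the latter passes over $\eta_l$. These pairs contribute $-e_c(j_l)$ to $\kappa_c$ for each arc of $\omega^{(l)}$. The heights in $\omega^{(l)}$ are those in $\omega_c$, lowered by $e_c(j_l)$. So by Lemma \ref{left}, each letter $\sT$ of $\omega^{(l)}$ contributes the factor \eqref{eq:replace}. The heights in $\omega^{(0)}$ are those in $\omega_c$, and to this word we apply Proposition \ref{key}.

Thus $(\gamma,K)$ contributes the sum over $\ii$ of $\prod_{c\leq s}\mu_{i_c}(y_c)$ times its weight as a marked walk. Cut it at its first mark, or at its end if there are no marks. If the first piece leaves $\Omega_\ii$, then for some $c$ the word $\omega^{(0)}$ rises above $i_c$, and the weight is $0$. The remaining marked walks have total weight $\sum_dR_\ii(d)\beta_\ii(d)$.
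\end{proof}

This completes the proof of Theorem \ref{main} in all types.

\section{Two-Step Flags and Isotropic Grassmannians}

In this section $r=2$, $s=1$ and $\ii=(i,j)$. A state in $\Omega_\ii$ is a single integer $d=d_1$ with $0\leq d\leq\min(i,j)$. The matrix $M=M_\ii$ is tridiagonal, with
\begin{equation}\label{eq:tri}
\begin{gathered}
M_{d,d}=q^{2d}x_1+q^dg_1(d)+q^dg_2(d),\\
M_{d,d+1}=g_1(d),\qquad M_{d+1,d}=q^{2d+1}g_2(d).
\end{gathered}
\end{equation}
For $i\leq j$ put $\alpha_l=q^{i-j-l}[l+j-i+1](q^{i+j-l}x_1-x_2)$ and
\[
P^{i,j}_h=\sum_{k=0}^h(-1)^{h-k}\qbin hk\,\alpha_k\cdots\alpha_{h-1}\prod_{l=0}^{k-1}\bigl(1-[l+1]x_2-[-l]x_0\bigr).
\]

\begin{lemma}\label{minor}
For $i\leq j$ and $0\leq h\leq i+1$, the principal minor of $I-M$ on the last $h$ states is $P^{i,j}_h$. Hence $R_\ii(d)=g_1(0)\cdots g_1(d-1)\,P^{i,j}_{i-d}/P^{i,j}_{i+1}$.
\end{lemma}

\begin{proof}
Put $d=i-h$ and $\delta_h=q^dg_1(d)=q^{-h}[h](q^{2i+1-h}x_1-x_0)$. We have $\alpha_h=q^dg_2(d-1)$, so \eqref{eq:g} gives $M_{d,d}=x_2+\alpha_h+\delta_h$. The minors $P_h$ are therefore determined by $P_0=1$ and
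\[
P_{h+1}=(1-x_2-\alpha_h-\delta_h)P_h-\alpha_{h-1}\delta_hP_{h-1}.
\]
Write $P_h=(-1)^h\alpha_0\cdots\alpha_{h-1}f(h)$. The recurrence becomes $\mathcal Lf=(x_2-1)f$, where
\[
\mathcal Lf(h)=\alpha_h\bigl(f(h+1)-f(h)\bigr)-\delta_h\bigl(f(h)-f(h-1)\bigr).
\]
The functions $\psi_k(h)=\qbin hk$ satisfy $[h-k+1]\psi_{k-1}(h)=[k]\psi_k(h)$ and
\begin{align*}
\psi_k(h+1)-\psi_k(h)&=q^{h-k+1}\psi_{k-1}(h),\\
[h]\bigl(\psi_k(h)-\psi_k(h-1)\bigr)&=q^{h-k}[k]\psi_k(h).
\end{align*}
These identities give $\mathcal L\psi_k=\alpha_{k-1}\psi_{k-1}-(q[k]x_2+[-k]x_0)\psi_k$. So the solution is $f=\sum_kc_k\psi_k$, where $c_0=1$ and $\alpha_kc_{k+1}=-(1-[k+1]x_2-[-k]x_0)c_k$. This is the first assertion. The second is Cramer's rule.
\end{proof}

The diagonal entries of \eqref{eq:tri}, and the products $M_{d,d+1}M_{d+1,d}$, are unchanged when $(i,x_0)$ is exchanged with $(j,x_2)$. So Theorem \ref{main} and Lemma \ref{minor} give the following.

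\begin{theorem}\label{twostep}
For $i>j$, define $P^{i,j}_h$ to be $P^{j,i}_h$ with $x_0$ and $x_2$ exchanged. Then
\[
\sum_{a,b,c\geq0}A_{(a,b,c)}(q)\,x_0^ax_1^bx_2^c=\sum_{i,j\geq0}\mu_i\Bigl(\frac{x_0}{x_1}\Bigr)\mu_j\Bigl(\frac{x_2}{x_1}\Bigr)\frac{P^{i,j}_{\min(i,j)}}{P^{i,j}_{\min(i,j)+1}}.
\]
\end{theorem}

For isotropic Grassmannians we set $x_1=x$ and $x_0=x_2=xy=z$. By Lemma \ref{minor}, the series \eqref{eq:F} is
\[
F(t)=\sum_{i\geq0}\mu_i(y)\sum_{d=0}^iq^{\binom d2}(tx)^d\,\frac{P^{i,i}_{i-d}}{P^{i,i}_{i+1}}\prod_{l=0}^{d-1}[i-l](q^{l+1}-q^{-i}y).
\]
We also need the continued fraction
\[
\Lambda=\cfrac1{1-b_0z-\cfrac{\lambda_1z^2}{1-b_1z-\cfrac{\lambda_2z^2}{1-b_2z-\cdots}}}\,,\qquad
\begin{aligned}b_k&=(2+q^k)[k+1]+q^k[k],\\ \lambda_k&=q[k]^2(1+q^{k-1})^2.\end{aligned}
\]
Up to a shift and a rescaling, it belongs to the family of continued fractions for signed permutations studied in \cite{CJW,CJK}.

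\begin{theorem}\label{grass}
For the Grassmannians of isotropic $k$-planes,
\begin{align*}
\sum_{n\geq k\geq0}B_{(k,n-k)}(q)\,x^ny^k&=F(q),\\
\sum_{n\geq k\geq0}D_{(k,n-k)}(q)\,x^ny^k&=\frac{F(1)+(1-z)\Lambda\,F(-1)}{1+(1-z)\Lambda}.
\end{align*}
\end{theorem}

\begin{proof}
The first formula is already proved. For the second we compute $\beta_\ii(d)$. Every state is symmetric and has index $1$. If $d$ is even, time $0$ cannot be marked, so $\beta_\ii(d)=q^{\binom d2}$.

Let $d$ be odd, and consider a marked walk from $d$ with time $0$ marked. Multiply the weight of each step by $q$ raised to the change in $\nu$. This accounts for the final factor $q^{\nu}$, apart from an overall $q^{\binom d2}$. Let $u$ be the current state minus the state at the latest mark. By \eqref{eq:replace}, the total weight of the steps from $u$ to $u+1$, $u$ and $u-1$ is now
\[
[u+1]z,\qquad 2[u+1]z,\qquad q[u]z,
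\]
respectively. Let $E(t)$ count the paths from $u=0$ with these weights, where $t$ records the final value of $u$. Then
\[
E(t)=\sum_{n\geq0}z^n\,\mathcal O^n1,\qquad \mathcal Of=(t+2)\,\partial(tf)+q\,\partial f,\qquad \partial t^u=[u]t^{u-1}.
\]
Since $[u+1]-q[u]=1$, we have $(\mathcal Of)(-1)=f(-1)$, and so $E(-1)=1/(1-z)$. Next, the polynomials $\varphi_k=\prod_{l=0}^{k-1}(t-q^l)$ satisfy $\partial\varphi_k=[k]\varphi_{k-1}$ and $t\varphi_k=\varphi_{k+1}+q^k\varphi_k$. Hence
\[
\mathcal O\varphi_k=[k+1]\varphi_{k+1}+b_k\varphi_k+q[k](1+q^{k-1})^2\varphi_{k-1}.
\]
As $\varphi_k(1)=0$ for $k\geq1$, the series $E(1)$ counts weighted Motzkin paths, and $E(1)=\Lambda$ by \cite{Flajolet}.

The piece of the walk between two consecutive marks is any nonempty path ending at an even $u$. The piece after the last mark is arbitrary. Put $E_0=\frac12(E(1)+E(-1))$. Then for odd $d$,
\[
q^{-\binom d2}\beta_\ii(d)=1-\Lambda\sum_{p\geq0}(1-E_0)^p=1-\frac{\Lambda}{E_0}=\frac{1-(1-z)\Lambda}{1+(1-z)\Lambda}.
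\]
By Theorem \ref{main}, the series we want is $\frac12(F(1)+F(-1))$ plus this fraction times $\frac12(F(1)-F(-1))$. This is the stated formula.
\end{proof}

The spinor variety of type $D_n$ has rank generating function $\frac12D_{(n,0)}(q)$.

\begin{corollary}\label{spinor}
We have
\[
\sum_{n\geq0}D_{(n,0)}(q)\,z^n=\frac{2\Lambda}{1+(1-z)\Lambda}.
\]
\end{corollary}

\begin{proof}
By its definition, $F(t)$ is a power series in $x_0$ and $x_1$. Setting $x_1=0$ forbids idle loops, and allows only left arcs in layer $1$. By \eqref{eq:length} and Lemma \ref{left}, $F(t)$ then becomes $E(t)$. Now use Theorem \ref{grass}.
\end{proof}

By \cite[Section 3.2]{HL}, the admissible set of a half-spin coweight of $D_n$ has length generating function $\frac12q^{\binom n2}D_{(n,0)}(q^{-1})$. So the corollary supplies the classical case which is missing there.

Table \ref{values} lists some small cases. The isomorphism $D_3\cong A_3$ and triality provide checks. The two sides of each equality in the first column come from different formulas above, and $D_{(1,2)}(q)$ agrees with the value of $A_{2,4}(q)$ in \cite{Williams}.

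\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|p{8.8cm}|}
\hline
$A_{(1,1,1)}$&$q^3+4q^2+8q+6$\\
$A_{(1,2,1)}=D_{(2,1)}$&$q^5+5q^4+14q^3+26q^2+27q+12$\\
\hline
$B_{(1,2)}$&$q^5+4q^4+9q^3+14q^2+13q+6$\\
$B_{(2,1)}$&$q^7+4q^6+10q^5+20q^4+33q^3+41q^2+32q+12$\\
\hline
$D_{(1,2)}$&$q^4+4q^3+10q^2+12q+6$\\
$D_{(1,3)}=\frac12D_{(4,0)}$&$q^6+5q^5+14q^4+28q^3+35q^2+24q+8$\\
$D_{(2,2)}$&$q^9+5q^8+16q^7+40q^6+82q^5+140q^4+185q^3+176q^2+100q+24$\\
$\frac12D_{(5,0)}$&$q^{10}+6q^9+20q^8+51q^7+107q^6+184q^5+254q^4+266q^3+190q^2+80q+16$\\
\hline
\end{tabular}
\bigskip
\caption{Some rank generating functions}
\label{values}
\end{table}

\section{Connection with Laguerre Polynomials}

By \eqref{eq:W}, the series $\sum_nA_{k,n}(q)x^n$ is rational, with denominator built from the factors $1-[i+1]x$ for $i\leq k$. These factors are the case $j=0$ of
\[
Q_{i,j}(x)=\sum_{u\geq0}(-x)^u\,q^{u(u-1)}\,[u]!\,\qbin{i+1}u\qbin{j+1}u ,
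\]
which by Lemma \ref{minor} is $\det(I-M)$ for the matrix \eqref{eq:tri} at $x_0=x_2=0$. For $q=1$ and $i\leq j$, it equals $(i+1)!\,(-x)^{i+1}L^{(j-i)}_{i+1}(1/x)$, where $L^{(\alpha)}_m$ is the Laguerre polynomial.

\begin{theorem}\label{growth}
Fix all $m_c$ with $c\neq s$, and let $f_n(q)$ be one of $A_\mm(q)$, $B_\mm(q)$, $D_\mm(q)$, viewed as a function of $n$. Put $k=m_0+\dots+m_{s-1}$. Put $l=m_{s+1}+\dots+m_r$ in type $A$, and $l=k$ otherwise.
\begin{enumerate}
\item The series $\sum_nf_n(q)x^n$ is rational. Its denominator is a product of powers of the $Q_{i,j}(x)$ with $0\leq i\leq k$ and $0\leq j\leq l$.
\item As $n\to\infty$, $f_n(1)^{1/n}$ tends to the largest zero of $L^{(|k-l|)}_{\min(k,l)+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By adding empty blocks we may assume that $0<s<r$. Our series is the coefficient, in Theorem \ref{main}, of a monomial in the $y$'s. In this monomial $y_s$ has exponent $k$ and $y_{s+1}$ has exponent $l$; in the symmetric setting these are the same variable. Only finitely many $\ii$ contribute. Fix one, and for a state $d$ put $i=i_s+d_{s-1}$ and $j=i_{s+1}+d_{s+1}$.

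A closed walk through $d$ has at least $d_{s-1}$ steps with $b<s$, and $y_s$ divides the weight of each. It also has at least $d_{s+1}$ steps with $b>s+1$, and $y_{s+1}$ divides the weight of each. In the symmetric setting, apply this to $\hat\gamma$. Then $\gamma$ has at least $\max(d_{s-1},d_{s+1})$ steps with $b\notin\{s,s+1\}$, and $y_s$ divides their weights, with or without \eqref{eq:replace}. So in all types we may delete from $\Omega_\ii$ the states with $i>k$ or $j>l$.

Write $M_\ii=M^0+M^1$, where $M^0$ is obtained by setting all the $y$'s to $0$. Expand $(I-M_\ii)^{-1}$ in powers of $M^1$. Only finitely many terms matter, and the coefficient of any monomial in the $y$'s in $\beta_\ii(d)$ is a polynomial in $x$. Hence the contribution of $\ii$ is rational, with denominator a power of $\det(I-M^0)$.

The steps in $M^0$ are idle or have $b\in\{s,s+1\}$, so they never increase an $e_c$ with $c\neq s,s+1$. Thus $M^0$ is block triangular. Within a block only $d_s$ varies, and it runs from $0$ to $\min(i,j)$. The block is the matrix \eqref{eq:tri} at $x_0=x_2=0$, with the entries above and below the diagonal multiplied by $q^{d_{s+1}}$ and $q^{-d_{s+1}}$ respectively. It therefore contributes $Q_{i,j}(x)$ to the determinant. This proves (1).

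Now let $q=1$. At $x_1=1$ and $x_0=x_2=0$, the matrix \eqref{eq:tri} has entries $1+i+j-2d$, $i-d$ and $j-d$. It is primitive, and its Perron eigenvalue $\xi_{i,j}$ is strictly increasing in $i$ and in $j$. The zero named in (2) is $\xi_{k,l}$, and (1) gives $\limsup f_n(1)^{1/n}\leq\xi_{k,l}$.

Merging blocks can only shrink $W^P$. So for the lower bound we may take $\mm=(k,n-k-l,l)$ in type $A$, and $\mm=(k,n-k)$ otherwise. The term $\ii=(k,l)$ then contributes at least the $(0,0)$ entry of the $n$th power of the primitive matrix above. This entry is asymptotic to a positive multiple of $\xi_{k,l}^n$. Every other term $\ii=(i,j)$ has growth rate at most $\xi_{i,j}<\xi_{k,l}$. This proves (2).
\end{proof}

For ordinary Grassmannians $l=0$, and the growth rate is the integer $k+1$. For isotropic $k$-planes it is an algebraic number of degree $k+1$, because $L^{(0)}_{k+1}$ is irreducible over the rationals \cite{Schur}. So the denominators in Theorem \ref{grass} cannot be replaced by linear ones with rational coefficients, as in \eqref{eq:W}. It would be interesting to extract from Theorem \ref{main} the asymptotics when several blocks grow at once.

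\end{document}
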